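# On the convergence of the weak-field series of Plebański class electrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The field equations of Plebański's nonlinear vacuum electrodynamics can be solved formally, order by order, by a post-Maxwellian series. We ask when this series converges for time-dependent fields. The main result is that convergence imposes regularity on the individual initial field. Under an explicit condition on light rays, a convergent series forces the initial field into Denjoy's quasi-analytic class. Hence, in every theory with a quartic interaction, the series diverges for an open dense set of compactly supported pulses, however weak they are and however short the time is. Conversely, for weak analytic pulses the series converges uniformly for all time, with a geometric error bound. The necessary and the sufficient condition differ by one logarithm. For regularity classes of periodic fields, analyticity is shown to be the exact threshold in every analytic theory other than Maxwell's.

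**Keywords:** Nonlinear vacuum electrodynamics; Plebański class; Born–Infeld theory; post-Maxwellian series; quasi-analytic functions

## 1. Introduction

The theories of Born and Infeld [1] and of Heisenberg and Euler [2] are the best known nonlinear modifications of Maxwell's theory. Both have a Lagrangian that depends only on the two field invariants. The class of all such theories was studied by Plebański [3] and Boillat [4]. Schellstede [5] expanded its field equations for weak fields and obtained a hierarchy of linear equations, in which the lower orders are the sources of the higher ones. That expansion is formal. It assumes that successive coefficients have comparable size, and it gives no estimate of the error.

For stationary Born–Infeld fields with Hölder continuous sources, convergence was proved by Carley and Kiessling [6] and by Kiessling [7]. For time-dependent fields, Speck [8] proved global existence of small solutions, without addressing the series. Manojlović, Perlick and Potting [9] constructed an asymptotic series for Born–Infeld standing waves. Convergence theorems are available for *semilinear* wave equations [10], where no analyticity of the data is needed. Plebański's equations are quasilinear, and every order of the hierarchy costs one derivative.

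In this article we prove three results on the time-dependent series.

- Theorem 1, the main result, gives a necessary condition for convergence on a single initial field. We know of no earlier condition of this kind for nonlinear electrodynamics.
- Theorem 2 gives a sufficient condition, valid for all time, with an error bound at every order.
- Theorem 3 shows that generic divergence occurs in every analytic nonlinear member of the class, and identifies the threshold regularity.

The closest relative of Theorem 1 is the principle that non-hyperbolic Cauchy problems are solvable only for very regular data; see Métivier [11]. A convergent series does solve the field equations for complex coupling. These equations are, however, a system with multiple characteristics whose ellipticity degenerates along the principal null directions. We therefore work near real couplings and combine three tools: an estimate of the kind used to propagate analyticity [12], a Bernstein inequality in the coupling, and an observability estimate in the spirit of geometric control [13]. Observability has been used in a different way to propagate analyticity for semilinear waves [14]. Theorem 2 combines the shrinking radius of the Cauchy–Kowalewski method [15] with the decay scheme of Klainerman and Ponce [16]. The use of polynomial inequalities in Theorem 3 is inspired by Pérez-Marco [17].

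Section 2 sets up the series and the condition on light rays. Section 3 contains the three theorems. Two examples follow in section 4, and section 5 states the conclusions and what remains open. Auxiliary results are proved in the appendix.

We use Gaussian units with $c=1$. Space $X$ is $\mathbb R^3$ or the torus $(\mathbb R/2\pi\mathbb Z)^3$. The Sobolev spaces on $X$ are $H^s$ and $W^{s,p}$, and $H^\infty=\bigcap_sH^s$. The letter $I$ denotes a time interval containing $0$, and $C$ denotes constants that may change from line to line.

## 2. Preliminaries

### 2.1 Field equations

Let $F=\mathbf B^2-\mathbf E^2$ and $G=\mathbf E\cdot\mathbf B$. Let $A$ be the characteristic field strength of the theory and $\lambda=A^{-2}$. We consider

$$L=\lambda^{-1}\ell(\lambda F,\lambda G),\qquad \ell=-\tfrac12F+\ell_2+\ell_3+\dots,$$

where $\ell$ is real-analytic at the origin and $\ell_p$ is a homogeneous polynomial of degree $p$. A term linear in $G$ is omitted, since it does not affect the equations for $\mathbf E$ and $\mathbf B$.

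As unknown we take $v=(\mathbf D,\mathbf B)$, where $\mathbf D=\partial L/\partial\mathbf E$. This relation can be solved analytically for $\mathbf E$ near zero. Hence the energy density is

$$W(\lambda,v)=\mathbf E\cdot\mathbf D-L=\tfrac12|v|^2+\sum_{p\ge1}\lambda^pW_p(v),\tag{1}$$

where $W_p$ is a homogeneous polynomial of degree $2p+2$ with coefficients bounded by $C^p$. We have $(\mathbf E,\mathbf H)=\nabla W$, the gradient being taken in $v$. If $\ell_j=0$ for $2\le j\le p$, which is no condition for $p=1$, the Legendre transformation gives

$$W_1=\dots=W_{p-1}=0,\qquad W_p=-\ell_{p+1}(\mathbf B^2-\mathbf D^2,\ \mathbf D\cdot\mathbf B).\tag{2}$$

The field equations are

$$\partial_tv=M\nabla W(\lambda,v)-(4\pi\mathbf j,0),\qquad v(0)=u,\tag{3}$$

with $M(\mathbf D,\mathbf B)=(\operatorname{curl}\mathbf B,-\operatorname{curl}\mathbf D)$. The operator $M=M^i\partial_i$ is skew-adjoint, and the constant matrices $M^i$ are symmetric. The divergence constraints are conditions on $u$ alone.

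### 2.2 The post-Maxwellian series

Insert $v=\sum_{N\ge0}\lambda^Nv_N$ into (3), keeping $u$ fixed. Then $v_0$ is the Maxwell field of $u$ and $\mathbf j$. Let $\mathcal N_p$ be the symmetric multilinear form with $\mathcal N_p(v,\dots,v)=\nabla W_p(v)$. For $N\ge1$,

$$v_N(t)=\sum_{p=1}^N\ \sum_{N_1+\dots+N_{2p+1}=N-p}\int_0^te^{(t-s)M}M\,\mathcal N_p(v_{N_1},\dots,v_{N_{2p+1}})(s)\,ds.\tag{4}$$

This is the hierarchy of [5], written for the Cauchy data $(\mathbf D,\mathbf B)$. One power of $\lambda$ corresponds to two orders there. For $\mathbf j=0$, the term $v_N$ is homogeneous of degree $2N+1$ in $u$, so small $\lambda$ and weak fields mean the same thing.

We say that the series *converges on $I$* if, for some $\lambda\neq0$, it converges in $L^2\cap L^\infty$ uniformly in $t\in I$.

### 2.3 Refraction of light rays

For a unit vector $\mathbf n$ and $\mathbf e\perp\mathbf n$, put $z_{\mathbf e}=(\mathbf e,\mathbf n\times\mathbf e)$. These vectors are the polarizations of Maxwell waves travelling in the direction $\mathbf n$. They span the eigenspace of $n_iM^i$ with eigenvalue $-1$. For a background $v=(\mathbf D,\mathbf B)$, define

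$$\mathbf a=\mathbf D-(\mathbf n\cdot\mathbf D)\mathbf n+\mathbf n\times\mathbf B,\qquad S_{\mathbf a}\mathbf e=\big(2\,\mathbf e\cdot\mathbf a,\ \mathbf e\cdot(\mathbf n\times\mathbf a)\big).$$

The map $S_{\mathbf a}:\mathbf n^\perp\to\mathbb R^2$ is invertible unless $\mathbf a=0$. Under $v\mapsto v+sz_{\mathbf e}$, the pair $(\mathbf B^2-\mathbf D^2,\mathbf D\cdot\mathbf B)$ changes by exactly $-sS_{\mathbf a}\mathbf e$. Therefore, with $p$ as in (2),

$$z_{\mathbf e'}\cdot\nabla^2W_p(v)\,z_{\mathbf e}=-(S_{\mathbf a}\mathbf e')\cdot\Gamma_p\,S_{\mathbf a}\mathbf e,\tag{5}$$

where $\Gamma_p$ is the Hessian of $\ell_{p+1}$ at that pair. The matrix $\Gamma:=\Gamma_1$ is constant. It is $\operatorname{diag}(\frac14,1)$ for Born–Infeld's theory and a multiple of $\operatorname{diag}(1,7)$ for the quartic Heisenberg–Euler Lagrangian.

**Definition.** Let $\mathbf a(t)$ be formed from $\mathbf n$ and the Maxwell field $v_0(t,x+t\mathbf n)$. The ray $(x,\mathbf n)$ is *refracted on $I$* if no nonzero $\mathbf e\perp\mathbf n$ satisfies $\Gamma S_{\mathbf a(t)}\mathbf e=0$ for all $t\in I$.

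If $\det\Gamma\ne0$, this only says that $\mathbf a(t)\neq0$ for some $t\in I$. In other words, the ray is not a principal null direction of the Maxwell field along its whole length.

## 3. Convergence and divergence of the series

### 3.1 A necessary condition

**Theorem 1.** *Let $I$ be compact, $\mathbf j=0$, and let $u\in H^\infty(X)$ be divergence-free. Suppose there is a compact set $K\subset X$ such that*

*(i) $\|\partial^\alpha u\|_{L^2(X\setminus K)}\le C^{|\alpha|+1}|\alpha|!$ for all $\alpha$;*

*(ii) every ray $(x,\mathbf n)$ with $x\in K$ is refracted on $I$.*

*If the series converges on $I$, then*

$$\|\partial^\alpha u\|_{L^\infty}\le C^k\,k!\,(\log k)^k\qquad\text{for }|\alpha|=k\ge2.\tag{6}$$

Condition (i) holds trivially if $u$ is supported in $K$, or if $K$ is the whole torus. Since $\sum1/(k\log k)=\infty$, the Denjoy–Carleman theorem [18] shows that a function satisfying (6) vanishes identically if it vanishes on an open set.

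The proof compares two estimates for the $k$th derivatives of $v_1$. Refraction makes them as large as the derivatives of order $k+1$ of $u$. Convergence makes them at most about $k\log k$ times the derivatives of order $k$.

**Proof.** Fix an integer $m\ge2$ and $0<\sigma\le1$. All constants below are independent of $m$, $\sigma$ and the order of differentiation. Put

$$[f]_k=\max_{|\alpha|=k}\|\partial^\alpha f\|_{H^2},\qquad w_k=\frac{k^2\sigma^{k-1}}{k!},\qquad \|f\|_\sigma=\|f\|_{H^2}+\max_{1\le k\le m}w_k[f]_k .$$

The weights satisfy

$$\sum_{l=1}^{k-1}\binom kl\frac{w_k}{w_lw_{k-l}}=\sum_{l=1}^{k-1}\frac{\sigma k^2}{l^2(k-l)^2}\le C\sigma,\tag{7}$$

$$\sum_{l=1}^{k}\binom kl\frac{w_k}{w_lw_{k-l+1}}=\sum_{l=1}^{k}\frac{k^2}{l^2(k-l+1)}\le Ck.\tag{8}$$

Since $H^2$ is an algebra, Leibniz' rule and (7) give $\|fg\|_\sigma\le C\|f\|_\sigma\|g\|_\sigma$.

*Step 1: the sum is the true solution.* The system (3) is symmetric hyperbolic. Its coefficients are $\mathsf A^i=M^i\nabla^2W(\lambda,v)=M^i+O(\lambda)$, and its symmetrizer is $\nabla^2W$. The standard energy estimates [19] give $\lambda_0>0$ and $C_0\ge1$ with the following properties for real $|\lambda|\le\lambda_0$. There is a solution $v\in C^1(I;H^\infty)$, with $\|v\|_{H^2}\le C_0$ and $[v]_1\le C_0$. Moreover, smooth solutions of $\partial_ty=\mathsf A^i\partial_iy+f$ obey

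$$\|y(t)\|_{H^2}\le C_0\Big(\|y(0)\|_{H^2}+\Big|\int_0^t\|f\|_{H^2}\,ds\Big|\Big).\tag{9}$$

By hypothesis, $V(\lambda)=\sum\lambda^Nv_N$ is holomorphic near $\lambda=0$ with values in $C(I;L^2\cap L^\infty)$. Comparing Taylor coefficients shows that $V$ solves (3) in the sense of distributions.

The energy $\int W(\lambda,V)\,dx$ is holomorphic in $\lambda$. Its Taylor coefficients involve only the smooth fields $v_N$, and they are constant in time because $M$ is skew. So $V$ conserves energy.

For small real $\lambda$ we use Dafermos' relative energy [20],

$$\eta=\int\big(W(V)-W(v)-\nabla W(v)\cdot(V-v)\big)\,dx,$$

which is comparable to $\|V-v\|_{L^2}^2$. The two equations and the conservation of both energies give

$$\dot\eta=\int\partial_tv\cdot\big(\nabla W(V)-\nabla W(v)-\nabla^2W(v)(V-v)\big)\,dx=O(\eta).$$

Since $\eta(0)=0$, we get $V=v$ for small real $\lambda$.

*Step 2: real couplings.* Put $q=\|u\|_{H^2}+[u]_1+1$. In Steps 2 to 4 we assume

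$$\|u\|_\sigma\le q.\tag{10}$$

We claim that, after decreasing $\lambda_0$, there is $\beta\ge1$ such that

$$w_k[v(t)]_k\le Ce^{\beta k|\lambda|}\qquad(1\le k\le m,\ t\in I,\ -\lambda_0\le\lambda\le\lambda_0).\tag{11}$$

Take $t\ge0$; negative times are treated in the same way. Let $\sigma(t)=\sigma e^{-\kappa|\lambda|t}$, with $\kappa$ to be chosen, and let $w_k(t)$ be the corresponding weights. Put $Z(t)=\|v(t)\|_{\sigma(t)}$ and $Z_*=2C_0+C_0q+2$.

As long as $Z\le Z_*$, the algebra property and (1) give $\|\mathsf A^i-M^i\|_{\sigma(t)}\le C|\lambda|Z_*^2$, provided $\lambda_0Z_*^2$ is small. For $|\alpha|=k$, the field $y=\partial^\alpha v$ solves the linear system of Step 1 with

$$f=\sum_{0<\gamma\le\alpha}\binom\alpha\gamma\,\partial^\gamma\mathsf A^i\,\partial_i\partial^{\alpha-\gamma}v .$$

By (8), $w_k(t)\|f(t)\|_{H^2}\le Ck|\lambda|Z_*^3$. For $k\ge2$, estimate (9) now yields

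$$w_k(t)[v(t)]_k\le C_0q+CZ_*^3\int_0^tk|\lambda|\,e^{-(k-1)\kappa|\lambda|(t-s)}ds\le C_0q+\frac{2CZ_*^3}{\kappa}.$$

Choose $\kappa$ so that the last term is at most $1$. Then $Z\le Z_*-1$ as long as $Z\le Z_*$. By continuity this holds throughout $I$, which proves (11).

*Step 3: the upper bound for $v_1$.* Let $|\alpha|=k$ with $2\le k\le m$, and let $t\in I$. Put $\Omega_j=2^jk/\sigma$. Let $\Pi_0$ be the Fourier projection onto $|\xi|\le\Omega_0$, and for $j\ge1$ let $\Pi_j$ project onto $\Omega_{j-1}<|\xi|\le\Omega_j$. Consider the $H^1$-valued functions

$$f_j(\lambda)=\Omega_j\,w_k\,\Pi_j\,\partial^\alpha V(\lambda,t).$$

They are holomorphic near a fixed disc $|\lambda|\le r$, where $r\le\min(1,\lambda_0)$ is so small that Step 1 applies.

For real $\lambda$ we have $\|f_j(\lambda)\|_{H^1}\le Ce^{\beta k|\lambda|}$. For $j\ge1$ this follows from (11) and $\|\Pi_jg\|_{H^1}\le C\Omega_j^{-1}\|g\|_{H^2}$. For $j=0$ it follows from (11) at order $k-1$, because

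$$\|\partial^\alpha g\|_{H^1}\le C[g]_{k-1},\qquad w_k\le\frac{4\sigma}{k}\,w_{k-1}.\tag{12}$$

For complex $\lambda$ we use only that $V$ is bounded in $L^2$, together with $k^k\le e^kk!$:

$$\|f_j(\lambda)\|_{H^1}\le C\,\Omega_j^{k+2}w_k\le C\,2^{j(k+2)}k^4e^k\sigma^{-3}.$$

The Bernstein inequality of appendix A therefore gives

$$\|f_j'(0)\|_{H^1}\le C\big(k\log k+(j+1)k+\log(1/\sigma)\big).$$

Dividing by $\Omega_j$ and summing over $j$, we obtain

$$w_k\|\partial^\alpha v_1(t)\|_{H^1}\le C\sigma\log(k/\sigma).\tag{13}$$

*Step 4: the lower bound for $v_1$.* Put $\mathcal B(s)=\nabla^2W_1(v_0(s))$ and

$$\mathcal K_tz=\int_0^te^{-sM}M\,\mathcal B(s)\,e^{sM}z\,ds.\tag{14}$$

Differentiating (4) for $N=1$ gives

$$e^{-tM}\partial^\alpha v_1(t)=\mathcal K_t\,\partial^\alpha u+\int_0^te^{-sM}Mr_\alpha\,ds,\qquad r_\alpha=\partial^\alpha\nabla W_1(v_0)-\mathcal B\,\partial^\alpha v_0.$$

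In every term of the cubic expression $r_\alpha$, at least two factors are differentiated. The Maxwell group preserves $\|\cdot\|_\sigma$, so (7) and (10) give $w_k\|r_\alpha\|_{H^2}\le C\sigma q^3$. Together with (13), this yields

$$\sup_{t\in I}\,w_k\|\mathcal K_t\partial^\alpha u\|_{H^1}\le C\sigma\log(k/\sigma).$$

Appendix B shows that hypothesis (ii) implies, for all divergence-free $z\in H^2$,

$$\|z\|_{H^2}\le C\Big(\sup_{t\in I}\|\mathcal K_tz\|_{H^1}+\|z\|_{H^1}+\|z\|_{H^2(X\setminus K)}\Big).\tag{15}$$

Apply this to $z=w_k\partial^\alpha u$. The second term is at most $C\sigma q$ by (10) and (12). By (i), the third term is at most $C^kk^4\sigma^{k-1}$, which is $O(\sigma)$ uniformly in $k\ge2$ once $\sigma$ is below a fixed $\sigma_0$. Thus, for $\sigma\le\sigma_0$, assumption (10) implies

$$\max_{2\le k\le m}w_k[u]_k\le C_*\,\sigma\log(m/\sigma).\tag{16}$$

*Step 5: continuity in $\sigma$.* Choose $c_*>0$, independent of $m$, so small that $\sigma_m:=c_*/\log m\le\sigma_0$ and the right side of (16) is at most $\frac12$ for all $\sigma\le\sigma_m$.

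The function $\sigma\mapsto\|u\|_\sigma$ is continuous and tends to $q-1$ as $\sigma\to0$. By (16), on $(0,\sigma_m]$ it is at most $q-\frac12$ whenever it is at most $q$. Hence $\|u\|_{\sigma_m}\le q$, and in particular

$$[u]_m\le q\,m!\,(c_*^{-1}\log m)^{m-1}.$$

Since $m\geq2$ is arbitrary and $H^2\subset L^\infty$, this proves (6). ∎

The proof used only that the terms $\lambda^Nv_N$ are bounded for some $\lambda\ne0$.

### 3.2 A sufficient condition

Here an external current is allowed. Fix $\sigma>0$ and put

$$\Phi(t)=1-(1+|t|)^{-1/3},\qquad\rho(t)=\sigma e^{-\Phi(t)},\qquad|f|_{k,p}=\max_{|\alpha|=k}\|\partial^\alpha f\|_{L^p}.$$

The radius $\rho(t)$ decreases with $|t|$ but stays above $\sigma/e$. Define

$$\|f\|_*=\sup_{t\in I}\,\sup_{k\ge0}\frac{\rho(t)^k}{k!}\Big((k+1)^6|f(t)|_{k,2}+(k+1)^3(1+|t|)^{2/3}|f(t)|_{k,6}\Big).$$

**Theorem 2.** *Let $X=\mathbb R^3$ and $I$ be arbitrary, or let $X$ be the torus and $I$ compact. Suppose $\mu:=\|v_0\|_*<\infty$. Then $\|v_N\|_*\le C_1^N\mu^{2N+1}$, where $C_1$ depends only on $\ell$ and $\sigma$, and on $I$ in the periodic case. If $\theta:=C_1|\lambda|\mu^2\le\frac12$, the series converges to a smooth solution $v$ of (3) on $I$, and*

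$$\Big\|v-\sum_{n=0}^N\lambda^nv_n\Big\|_*\le2\mu\,\theta^{N+1}\qquad\text{for all }N.\tag{17}$$

*The hypothesis holds, for small $\sigma$, in each of these cases:*

*(a) $I$ is compact, and $u$ and $\mathbf j(t)$ satisfy $|\cdot|_{k,2}\le C^{k+1}k!$ uniformly in $t$;*

*(b) $X=\mathbb R^3$, $I=\mathbb R$, $\mathbf j=0$, and $u$ is divergence-free with $|u|_{k,6/5}\le C^{k+1}k!$.*

**Proof.** For divergence-free $f$ we have

$$\|e^{tM}f\|_{L^6}\le C(1+|t|)^{-2/3}\|f\|_{W^{2,6/5}}.\tag{18}$$

For bounded $t$ this follows from $W^{2,6/5}\subset H^1\subset L^6$. For $|t|\ge1$ on $\mathbb R^3$ it follows from the boundedness of the Riesz transforms and the classical estimate [21]

$$\|e^{it|\nabla|}f\|_{L^6}\le C|t|^{-2/3}\||\nabla|^{4/3}f\|_{L^{6/5}}.$$

Estimate (18), unitarity of $e^{tM}$ and Sobolev's inequality prove (a) and (b).

Let $\|f_i\|_*\le1$ and $g=\mathcal N_p(f_1,\dots,f_{2p+1})$. Since $W^{1,6}\subset L^\infty$,

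$$|f_i|_{k,\infty}\le C\,k!\,\rho^{-k}(k+1)^{-2}(1+|t|)^{-2/3}.$$

Expand a $k$th derivative of $g$ by Leibniz' rule. In each term, some factor carries at least $k/(2p+1)$ derivatives, and we estimate that factor in $L^2$. For the $L^2$ norm of $g$, estimate all other factors in $L^\infty$. For the $L^{6/5}$ norm, estimate two of them in $L^6$ and the rest in $L^\infty$. The factorials cancel the multinomial coefficients, and $\sum(k_i+1)^{-2}$ converges. Therefore

$$|g(s)|_{k,2}+|g(s)|_{k,6/5}\le C^p\,k!\,\rho(s)^{-k}(k+1)^{-6}(1+|s|)^{-4/3}.\tag{19}$$

Let $y(t)=\int_0^te^{(t-s)M}Mg(s)\,ds$, say with $t\ge0$. Since $\Phi'(s)=\frac13(1+s)^{-4/3}$ and $\Phi<1$, estimate (19) at order $k+1$ gives

$$\frac{\rho(t)^k(k+1)^6}{k!}\,|y(t)|_{k,2}\le C^p\int_0^t(k+1)\,e^{-k(\Phi(t)-\Phi(s))}\,\Phi'(s)\,ds\le2C^p.$$

The field $Mg$ is divergence-free. So (18), together with (19) at orders up to $k+3$, gives

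$$\frac{\rho(t)^k(k+1)^3}{k!}\,|y(t)|_{k,6}\le C^p\int_0^t\frac{ds}{(1+t-s)^{2/3}(1+s)^{4/3}}\le\frac{C^{p+1}}{(1+t)^{2/3}}.$$

Hence $\|y\|_*\le C^p$ with a new constant. By (4) and induction, $\|v_N\|_*\le\mu h_N$, where $h=\sum h_N\lambda^N$ is the formal solution of

$$h=1+\sum_{p\ge1}(C\lambda\mu^2)^p\,h^{2p+1}.$$

By the implicit function theorem, $h$ is an analytic function of $\lambda\mu^2$ near zero. Thus $h_N\le(C_1\mu^2)^N$. Summing the geometric series gives (17). After increasing $C_1$ if necessary, all sums converge absolutely, so the limit solves (3). ∎

In case (b), estimate (19) also shows that $e^{-tM}v_N(t)$ has limits in $L^2$ as $t\to\pm\infty$, with the same geometric bounds. So the post-Maxwellian series of the scattered field converges too.

### 3.3 The threshold for the whole class

Theorem 1 has content only if $\Gamma\neq0$. The next result covers every nonlinear theory and concerns convergence at a single event. Let $\mathcal D_R$ be the Fréchet space of smooth divergence-free data on $\mathbb R^3$ supported in $|x|\le R$. For an increasing $\varphi\ge0$ with $\varphi(\Omega)/\log\Omega\to\infty$, let $\mathcal P_\varphi$ be the Banach space of periodic divergence-free data with norm $\sum_\xi|\hat u(\xi)|e^{\varphi(|\xi|)}$.

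**Theorem 3.** *Let $\ell\ne-F/2$, $\mathbf j=0$ and $T>0$. Let $\mathcal Y$ be either $\mathcal D_R$ with $R>T$, or $\mathcal P_\varphi$ with $\liminf_{\Omega\to\infty}\varphi(\Omega)/\Omega=0$. Then the data for which $\sum\lambda^Nv_N(T,0)$ converges for some $\lambda\neq0$ form a meagre subset of $\mathcal Y$.*

If instead $\liminf\varphi(\Omega)/\Omega>0$, Theorem 2(a) gives convergence for every element of $\mathcal P_\varphi$. Analyticity is therefore the exact threshold for these classes.

**Proof.** The map $p_N:u\mapsto v_N(T,0)$ is a continuous homogeneous polynomial of degree $2N+1$ on $\mathcal Y$. Suppose the convergence set is not meagre. Then one of the closed sets $\{u:|p_N(u)|\le m^{N+1}\text{ for all }N\}$ contains a ball $\{u_*+h:\|h\|\le1\}$ of some continuous norm.

For $\|h\|\le1$, the value $p_N(h)$ is the leading coefficient of $s\mapsto p_N(u_*+sh)$. Chebyshev's bound for the leading coefficient of a polynomial on $[-1,1]$ gives $|p_N(h)|\le C^{N+1}\|h\|^{2N+1}$ for all $h$. Markov's inequality for the derivative then gives, for each $U\in\mathcal Y$,

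$$|dp_N(U)h|\le C_U^{N+1}\|h\|.\tag{20}$$

Let $\ell_{p+1}$ be the first nonzero term after $-F/2$, and take $\mathbf n$ along the $x_1$-axis. Choose a constant field $\bar U$ with $\mathbf a\ne0$ and $\Gamma_p\neq0$. This is possible because each condition fails only on a proper algebraic subset of $\mathbb R^6$.

Let $\zeta$ lie in the four-dimensional space $\mathcal Z$ of fields transverse to $\mathbf n$. In the periodic case take $U=\bar U$ and $h=\zeta e^{\pm i\Omega x_1}$ with $\Omega\in\mathbb N$, treating real and imaginary parts separately. In $\mathcal D_R$, cut off the vector potentials of these fields outside a neighbourhood of $|x|\le T$. The cutoff does not affect the event $(T,0)$, because (4) respects the Maxwell light cone. In both cases $\log\|h\|\le o(\Omega)$ along a sequence $\Omega\to\infty$.

The linearization of (3) at $\bar U$ has constant coefficients. Hence

$$\sum_N\lambda^Ndp_N(U)h=\exp\big(\pm i\Omega T\,\mathsf M(\lambda)\big)\zeta,\qquad\mathsf M(\lambda)=M^1\nabla^2W(\lambda,\bar U)\big|_{\mathcal Z}.\tag{21}$$

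By (20), these exponentials have norm at most $e^{o(\Omega)}$ for all $\lambda$ in a fixed complex disc. So $\mathsf M(\lambda)$ has only real eigenvalues throughout the disc. The coefficients of its characteristic polynomial are then real and holomorphic, hence constant. The eigenvalues therefore equal $\pm1$.

On the other hand, $\mathsf M(\lambda)=M^1\big(1+\lambda^p\nabla^2W_p(\bar U)\big)+O(\lambda^{p+1})$. By (5) and first-order perturbation theory, the double eigenvalue $-1$ moves to $-1+\lambda^p\gamma_i+o(\lambda^p)$. Here $\gamma_1,\gamma_2$ are the eigenvalues of the nonzero symmetric matrix $\frac12S_{\mathbf a}^{\top}\Gamma_pS_{\mathbf a}$. This is a contradiction. ∎

## 4. Two examples

### 4.1 A localized pulse

Let $\Gamma\ne0$, $R>0$ and $I=[-T,T]$ with $T>0$. Appendix C shows that (ii) holds, with $K$ the ball $|x|\le R$, for an open dense set of $u\in\mathcal D_R$. A nonzero $u\in\mathcal D_R$ cannot satisfy (6). All $v_N$ are supported in a fixed compact set for $t\in I$, so their $L^\infty$ norms control their $L^2$ norms. Theorem 1 therefore gives the following.

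**Corollary.** *For every nonzero $u\in\mathcal D_R$ satisfying (ii), and thus on an open dense subset of $\mathcal D_R$,*

$$\limsup_{N\to\infty}\ \|v_N\|_{L^\infty(I\times\mathbb R^3)}^{1/N}=\infty .$$

Now convolve such a pulse with a Gaussian of arbitrarily small width. The new datum satisfies Theorem 2(b). For sufficiently weak amplitude, its series converges uniformly for all time.

### 4.2 A standing wave in a uniform field

Let $\det\Gamma\neq0$ and let $X$ be the torus. Put $\mathbf b=(\cos x_3,\sin x_3,0)$, so that $\operatorname{curl}\mathbf b=-\mathbf b$. For $E_0\ne0$, the field

$$\mathbf D=\mathbf b\cos t+E_0\mathbf e_3,\qquad\mathbf B=\mathbf b\sin t$$

solves Maxwell's equations. Call its initial value $u_*$.

Along a ray with $|n_3|<1$, the vector $\mathbf a(t)$ is the sum of the nonzero constant $E_0(\mathbf e_3-n_3\mathbf n)$ and of oscillations with frequencies $1\pm n_3\ne0$. Along a ray with $\mathbf n=\pm\mathbf e_3$, we have $|\mathbf a|=1$. So every ray is refracted on every compact $I$ of positive length. By compactness, this persists under perturbations of $u_*$ that are small in $H^2$.

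The series of $u_*$ converges by Theorem 2(a). Add any nonzero smooth divergence-free field $h$ that is small in $H^2$ and vanishes on some open set. If the series of $u_*+h$ converged, then $u_*+h$, and hence $h$, would satisfy (6). This is impossible. So *every* such perturbation destroys convergence.

Hypothesis (ii) cannot simply be dropped. For any smooth periodic $f$, the plane wave $(\mathbf D,\mathbf B)=f(x_3-t)(\mathbf e_1,\mathbf e_2)$ has $F=G=0$, so $v_N=0$ for all $N\ge1$. Its rays with $\mathbf n=\mathbf e_3$ are not refracted.

## 5. Conclusion

For weak analytic pulses, the post-Maxwellian series represents the exact field for all time, with the error bound (17). For fields satisfying (i) and (ii), it can converge only if the initial field is quasi-analytic. It thus diverges for typical pulses of finite extent, in contrast to the stationary Born–Infeld series [7].

It was observed in [5] that, without sources, the lowest order equations are Maxwell's at any frequency. Formula (21) shows that this does not make Maxwell's *solutions* accurate uniformly in frequency. A probe of frequency $\Omega$ acquires a phase of order $\Omega T\lambda^p$. For complex $\lambda$ this phase becomes exponential growth, which is the source of the divergence.

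Two questions remain open. We have not proved that the factor $(\log k)^k$ in (6) can be removed, which would make analyticity necessary and sufficient for an individual field satisfying (i) and (ii). Nor have we decided whether some nonzero compactly supported pulse violating (ii) has a convergent series. All results assume an analytic Lagrangian, so they apply to truncations of the Heisenberg–Euler Lagrangian but not to its full form.

## Appendix

### A. A Bernstein inequality

**Lemma.** *Let $f$ be holomorphic near $|\lambda|\le r\le1$, with values in a Banach space. Let $\Lambda\ge0$ and $b\ge2$. Suppose $\|f\|\le e^\Lambda$ on the disc and $\|f(\lambda)\|\le e^{b|\lambda|}$ on its real diameter. Then $\|f'(0)\|\le Cr^{-1}(\Lambda+b\log b)$.*

**Proof.** By scaling we may take $r=1$. In the upper half-disc write $\lambda=se^{i\vartheta}$, and put

$$h_1=\frac2\pi\arg\frac{1+\lambda}{1-\lambda},\qquad h_2=\operatorname{Re}\Big(\lambda+\frac{2i}\pi\lambda\log\lambda\Big)=s\cos\vartheta\Big(1-\frac{2\vartheta}\pi\Big)+\frac2\pi s\sin\vartheta\log\frac1s .$$

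Both functions are harmonic and nonnegative. On the open semicircle $h_1=1$, and on the diameter $h_2=|\lambda|$. Since $\log\|f\|$ is subharmonic, the maximum principle gives $\log\|f\|\le\Lambda h_1+bh_2$. The lower half-disc is treated by reflection.

For $s\le\frac12$ we have $h_1\le Cs$ and $h_2\le s(1+\log(1/s))$. Hence $\|f\|\le C$ on the circle of radius $s=(2+\Lambda+b\log b)^{-1}$. Cauchy's estimate on this circle proves the claim. ∎

### B. Proof of the observability estimate (15)

We use two standard facts on pseudodifferential operators with symbols bounded uniformly in $x$ [22].

- *Egorov's theorem.* If $B$ has order $0$ and principal symbol $b(x,\xi)$, then at frequencies $|\xi|\geq1$ the operator $e^{is|\nabla|}Be^{-is|\nabla|}$ has principal symbol $b(x+s\xi/|\xi|,\xi)$. The remainder has order $-1$, uniformly for bounded $s$.
- *The elliptic estimate.* If a first-order system $P$ has injective principal symbol over the support of $\psi\in C_c^\infty$, then $\|\psi z\|_{H^2}\le C(\|Pz\|_{H^1}+\|z\|_{H^1})$.

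For $\epsilon=\pm1$, let $P_\epsilon(\xi)$ be the orthogonal projection onto the span of the $z_{\mathbf e}$ with $\mathbf n=\epsilon\xi/|\xi|$. Then $M=-i|\nabla|(P_+-P_-)$, and $z=P_+z+P_-z$ at nonzero frequencies if $z$ is divergence-free. Bounded frequencies, on either side of $\mathcal B$, contribute $O(\|z\|_{H^1})$ to $\|\mathcal K_tz\|_{H^1}$, so we cut them off smoothly. Up to this error, (14) is the sum over $\epsilon,\epsilon'$ of

$$-i\epsilon'\int_0^t|\nabla|\,Y(s)z\,ds,\qquad Y(s)=e^{i\epsilon's|\nabla|}B(s)e^{-i\epsilon s|\nabla|},\qquad B=P_{\epsilon'}\mathcal BP_\epsilon .$$

All derivatives of $\mathcal B$ are bounded on $I\times X$, since $u\in H^\infty$.

If $\epsilon'=-\epsilon$, then

$$\partial_sY=-2i\epsilon|\nabla|Y+e^{-i\epsilon s|\nabla|}\big(\partial_sB+i\epsilon[|\nabla|,B]\big)e^{-i\epsilon s|\nabla|}.$$

The bracket has order $0$. Integrating in $s$ shows that these terms are bounded on $H^1$.

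If $\epsilon'=\epsilon$, Egorov's theorem applies. So, up to an operator bounded on $H^1$, $\mathcal K_t$ acts on divergence-free fields as a first-order operator with principal symbol

$$\mathsf k_t(x,\xi)=-i|\xi|\sum_{\epsilon=\pm1}\epsilon\int_0^tP_\epsilon\,\mathcal B\big(s,x+\epsilon s\xi/|\xi|\big)\,P_\epsilon\,ds .$$

Let $x\in K$, and let $\zeta=P_+\zeta+P_-\zeta$ satisfy $\mathsf k_t(x,\xi)\zeta=0$ for all $t\in I$. Write $P_\epsilon\zeta=z_{\mathbf e}$. Differentiating in $t$ and using (5) gives $S_{\mathbf a(t)}^\top\Gamma S_{\mathbf a(t)}\mathbf e=0$ along the ray $(x,\epsilon\xi/|\xi|)$. Each $S_{\mathbf a(t)}$ is invertible or zero, so $\Gamma S_{\mathbf a(t)}\mathbf e=0$ for all $t$. Applying (ii) to the real and imaginary parts of $\mathbf e$ gives $\zeta=0$.

By compactness, there are finitely many times $t_i$ such that the symbols $\mathsf k_{t_i}$, together with the symbol of the divergence, form an injective symbol over a neighbourhood of $K$. Apply the elliptic estimate with $\psi$ supported in this neighbourhood and equal to $1$ near $K$. Since $\|(1-\psi)z\|_{H^2}\le C\|z\|_{H^2(X\setminus K)}$, we obtain (15). ∎

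### C. Refraction is generic

Let $\Gamma\ne0$, let $K$ be the ball $|x|\le R$, and let $I=[-T,T]$. The triples $(x,\mathbf n,\mathbf e)$ with $x\in K$ and $\mathbf n,\mathbf e$ orthonormal form a compact subset $\mathcal Q$ of a six-dimensional manifold. Condition (ii) is therefore open in $\mathcal D_R$.

Let $(g_1,g_2)$ be a nonzero row of $\Gamma$. The equation $\Gamma S_{\mathbf a}\mathbf e=0$ implies $\mathbf a\cdot(2g_1\mathbf e-g_2\,\mathbf n\times\mathbf e)=0$, and the vector in brackets is nonzero and orthogonal to $\mathbf n$. So it suffices to find a dense set of data for which $\mathbf e\cdot\mathbf a(t)\not\equiv0$ at every point of $\mathcal Q$.

Fix a point of $\mathcal Q$. By Kirchhoff's formula, $\mathbf e\cdot\mathbf a(t)$ depends only on the data near the sphere

$$\Sigma_t=\{x+t\mathbf n+t\boldsymbol\nu:|\boldsymbol\nu|=1\}.$$

Two distinct such spheres meet only at $x$. For all small $t$ of at least one sign, $\Sigma_t$ meets the interior of $K$.

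For such a $t$, take the data $(\operatorname{curl}(g^2\chi\mathbf d),0)$. Here $g(y)=|y-x-t\mathbf n|^2-t^2$, the vector $\mathbf d$ is constant, and $\chi\ge0$ is a bump function concentrated near a point $y_0\ne x$ of $\Sigma_t$ inside $K$. Kirchhoff's formula gives

$$\mathbf e\cdot\mathbf a(t)=\frac{2t^3}{\pi}\int_{S^2}\chi\;\mathbf c\cdot(\boldsymbol\nu\times\mathbf d)\,d\boldsymbol\nu,\qquad\mathbf c=(1+\mathbf n\cdot\boldsymbol\nu)\mathbf e-(\mathbf e\cdot\boldsymbol\nu)\mathbf n .$$

We have $|\mathbf c\times\boldsymbol\nu|=1+\mathbf n\cdot\boldsymbol\nu$, which vanishes only at the point $x$. So the integral is nonzero for suitable $\mathbf d$ and $\chi$. Choose seven such times $t_i$ and bumps that avoid the other six spheres. Then the linear map $u\mapsto(\mathbf e\cdot\mathbf a(t_i))_{i=1}^7$ sends a seven-dimensional subspace of $\mathcal D_R$ onto $\mathbb R^7$. This remains true in a neighbourhood of the chosen point of $\mathcal Q$.

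Cover $\mathcal Q$ by finitely many such neighbourhoods, and let $\mathcal V$ be the sum of the corresponding subspaces. Fix $u\in\mathcal D_R$. Over each neighbourhood, consider the pairs $((x,\mathbf n,\mathbf e),h)$ with $h\in\mathcal V$ for which all seven values vanish for the datum $u+h$. They form a manifold of dimension $6+\dim\mathcal V-7$. Its projection to $\mathcal V$ has measure zero. Hence $u+h$ satisfies (ii) for almost every $h\in\mathcal V$, which proves density. ∎
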